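\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmAstar}{Theorem A*}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QG}{\Q[G]}
\newcommand{\biB}{\mathrm{Bi}}
\newcommand{\dH}{\mathrm{dH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\AInv}{\mathrm{AInv}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\eue}{\mathbf{e}}
\newcommand{\en}[1]{\lVert #1\rVert}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Ends and first degree cohomology of t.d.l.c. groups]{Ends and first degree cohomology of totally disconnected locally compact groups: a short proof}
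\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of H.~Abels and I.~Castellano, three properties of a compactly generated totally disconnected locally compact group $G$ are equivalent: having more than one end, splitting non-trivially over a compact open subgroup, and $\dH^1(G,\biB(G))\neq0$ (cf.~Theorem~A*). We give a short proof of all the implications. The splitting comes from a cut which minimizes a single real-valued energy, and the cohomology is read off from one injective module.

The same energy shows that a compactly generated group of rational discrete cohomological dimension at most $1$ is the fundamental group of a finite graph of profinite groups (cf.~Theorem~B).
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a totally disconnected locally compact (= t.d.l.c.) group. A left $\QG$-module is \emph{discrete} if each of its elements has an open stabilizer. The \emph{rational discrete cohomology} $\dH^\bullet(G,-)$ of \cite{cw} consists of the right derived functors of $M\mapsto M^G$ on the category of such modules. The part of the group algebra is played by the \emph{standard bimodule}
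\begin{equation}\label{eq:bi}
\biB(G)=\varinjlim_U\Q[G/U].
\end{equation}
Here $U$ runs over the compact open subgroups, and for $W\leq U$ the transition map sends $gU$ to the mean of the cosets of $W$ contained in $gU$.

One says that $G$ \emph{splits non-trivially} over a compact open subgroup $U$ if, for suitable compactly generated open subgroups $H$ and $J$, either
\begin{itemize}
\item[(S1)] $G=H\ast_UJ$ with $H\neq U\neq J$, or
\item[(S2)] $G=H\ast_U^t$ is an HNN-extension with stable letter $t$.
\end{itemize}
Let $e(G)$ be the number of rough ends of $G$ (cf.~\S\ref{ss:ends}). Our aim is a simple proof of the main theorem of \cite{cas}.

\begin{thmAstar}
For a compactly generated t.d.l.c.\ group $G$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $e(G)>1$;
\item[(b)] $G$ splits non-trivially over a compact open subgroup;
\item[(c)] $\dH^1(G,\biB(G))\neq0$.
\end{itemize}
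\end{thmAstar}

The equivalence of (a) and (b) is Abels' extension of Stallings' theorem (cf.~\cite{abels,km}), and (c) was added by Castellano. We follow her cycle $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(a)$, but assume no form of Stallings' theorem and no result on structure trees. The background needed is Bass--Serre theory, Haar measure and the long exact cohomology sequence.

The difficulty in $(a)\Rightarrow(b)$ is to find a cut which is nested with all its translates. In \cite{cas} this is taken from the literature, where the standard short proof is Kr\"on's \cite{kron}. Here \emph{every} pair of vertices receives a positive weight, and the energy of a set is the total weight of the pairs it separates. Cuts of least energy exist by a passage to the limit (Lemma~\ref{lem:wo}), and they are nested because all weights are positive (Lemma~\ref{lem:corner}). The closest earlier work is that of Bergman \cite{berg}, developed in \cite{bow,dicks}: our energy is a real-valued version of his lexicographically ordered measure. Remark~\ref{rem:compare} compares the arguments.

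For (c) we embed $\biB(G)$ in an injective module of functions on $G$, as one does for discrete groups in the theory going back to Specker \cite{specker}. The two remaining implications then take a paragraph each. This replaces the finiteness conditions $\mathrm{FP}_n$, the exchange of cohomology with direct limits, the three cases for $(b)\Rightarrow(c)$ and the Bamford--Dunwoody lemma used in \cite{cas}. For the dimension of $\dH^1(G,\biB(G))$ see \cite{cmw2}.

The last section, which is not needed for Theorem~A*, applies the method to the second theorem of \cite{cas}. Write $\ccd_\Q(G)$ for the projective dimension of $\Q$ among discrete $\QG$-modules.

\begin{thmB}
For a t.d.l.c.\ group $G$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is compactly presented and $\ccd_\Q(G)\leq1$;
\item[(ii)] $G$ is the fundamental group of a finite graph of profinite groups;
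\item[(iii)] $G$ is compactly generated and $\ccd_\Q(G)\leq1$.
\end{itemize}
\end{thmB}

Castellano derives $(i)\Leftrightarrow(ii)$ from the accessibility of compactly presented groups, which we do not use. The implication $(iii)\Rightarrow(ii)$ answers \cite[Question~1]{cas}. It was proved in \cite{cmw1} for groups whose compact open subgroups have bounded Haar measure.

\section{Preliminaries on ends}

\subsection{Trees}
Trees have oriented edges, as in \cite{serre}. For an edge $\eue$ of a tree $\caT$, let $\caT_\eue$ be the set of vertices closer to the terminus of $\eue$ than to its origin. We use the following parts of Bass--Serre theory.

\begin{fact}[{\cite[Ch.~I, \S\S4--5]{serre}, \cite[\S IV.2]{ls}}]\label{fact:bs}\leavevmode
\begin{itemize}
\item[(1)] A group acting on a tree without inversions is the fundamental group of the quotient graph of stabilizers. If there is exactly one orbit of geometric edges, it is $H\ast_UJ$ or $H\ast_U^t$, where $U$ is an edge stabilizer and $H,J$ are vertex stabilizers.
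\item[(2)] Every amalgam and every HNN-extension arises from such an action. The elements $hj$ with $h\in H\setminus U$, $j\in J\setminus U$, and the stable letter $t$, have unbounded orbits on the tree.
\item[(3)] In $H\ast_UJ$, an alternating product of two or more elements of $H\setminus U$ and $J\setminus U$ is not in $H$. In $H\ast_U^t$, with associated subgroups $U$ and $U'=tUt^{-1}$, a word $h_0t^{\pm1}h_1\cdots t^{\pm1}h_n$ with $n\geq1$ is not in $H$, unless it has a subword $tut^{-1}$ with $u\in U$ or $t^{-1}ut$ with $u\in U'$.
\end{itemize}
\end{fact}

\subsection{The number of rough ends}\label{ss:ends}
Let $G$ be a compactly generated t.d.l.c.\ group. Fix a compact open subgroup $K$ and a finite symmetric set $S\subseteq G\setminus K$ with $G=\langle K\cup S\rangle$. The \emph{rough Cayley graph} $\Gamma$ has vertex set $V=G/K$ and edges $\{gK,gsK\}$, for $g\in G$ and $s\in S$. It is connected, $G$ is transitive on $V$, and every vertex has the finite degree $|KSK/K|$. Let $D\geq1$ be a bound for this degree, $d$ the path metric, and $o=K$ the base vertex. The \emph{number of rough ends} $e(G)$ is the supremum, over finite $Y\subseteq V$, of the number of infinite components of $\Gamma-Y$. Any choice of $(K,S)$ will do in what follows.

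\subsection{The energy of a set}
For $X\subseteq V$ put $X^*=V\setminus X$. Let $\delta X$ be the set of all pairs $\{x,y\}$ with $x\in X$ and $y\in X^*$, and let $\partial X\subseteq\delta X$ consist of those which are edges. Note that $\delta(X\sd Y)=\delta X\sd\delta Y$. As $\Gamma$ is connected, $\partial X$ determines $X$ up to complement.

Give $\{x,y\}$ the weight $(2D)^{-d(x,y)}$, and write $w(P)$ for the total weight of a set $P$ of pairs. The \emph{energy} of $X$ is
\[
\en X=w(\delta X).
\]
It is invariant under $G$ and under complementation. A geodesic from $X$ to $X^*$ must leave $X$ along an edge of $\partial X$, so $\delta X$ has at most $rD^{r-1}|\partial X|$ pairs at distance $r$. Summing over $r$ gives the upper bound in
\begin{equation}\label{eq:bounds}
\frac{|\partial X|}{2D}\leq\en X\leq\frac{2|\partial X|}{D};
\end{equation}
the lower bound is the weight of $\partial X$.

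\begin{lem}\label{lem:wo}
There is no infinite strictly decreasing sequence of energies.
\end{lem}

\begin{proof}
Call a real number $m$ \emph{bad} if there are sets $X_n$ with $m<\en{X_n}<\infty$ and $\en{X_n}\to m$. Bad numbers are non-negative. So it suffices to show that for each bad $m$ there is a bad number at most $m-1/(2D)$.

Each $\partial X_n$ is non-empty, and after translating $X_n$ it contains an edge at $o$. Pass to a subsequence along which this edge is constant and the characteristic functions of the $X_n$ converge pointwise on the countable set $V$, say to that of $X$. Then $\partial X$ contains this edge, and each finite subset of $\delta X$ lies in $\delta X_n$ for all large $n$. It follows that $1/(2D)\leq\en X\leq m$, and then that $w(\delta X\setminus\delta X_n)\to0$. Now
\begin{equation}\label{eq:subtract}
\en{X_n\sd X}=w(\delta X_n\sd\delta X)=\en{X_n}-\en X+2w(\delta X\setminus\delta X_n)
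\end{equation}
shows that $m-\en X$ is bad.
\end{proof}

The \emph{corners} of two sets $X,Y\subseteq V$ are $X\cap Y$, $X^*\cap Y^*$, $X\cap Y^*$ and $X^*\cap Y$. The first two are \emph{opposite}, and so are the last two. The sets are \emph{nested} if some corner is empty.

\begin{lem}\label{lem:corner}
If $X,Y$ have finite energy and are not nested, then any two opposite corners $P,Q$ satisfy $\en P+\en Q<\en X+\en Y$.
\end{lem}

\begin{proof}
A pair inside one corner is counted on neither side. A pair joining two non-opposite corners is counted once on each side, and a pair joining $P$ to $Q$ twice on each side. Pairs joining the other two corners are counted only on the right. Such pairs exist, and they have positive weight.
\end{proof}

\subsection{The tree of a nested family}
The next lemma is Dunwoody's \cite{dun}. We prove it in the language of Sageev \cite{sageev} and Roller \cite{roller}; see also \cite[\S4]{dicks}.

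\begin{lem}\label{lem:tree}
Let $\caE$ be a family of pairwise nested sets of finite non-zero energy, which is closed under complements and is a union of finitely many $G$-orbits. Then there are a $G$-tree $\caT$ and a $G$-map $\pi$ from $V$ to its vertices such that $\eue\mapsto\pi^{-1}(\caT_\eue)$ is a bijection from the edges of $\caT$ onto $\caE$. The edge stabilizers are compact and open.
\end{lem}

\begin{proof}
An \emph{orientation} is a subset of $\caE$ which contains exactly one member of each pair $\{B,B^*\}$ and has no two disjoint members. Join two orientations if they differ on just one pair, and label the geometric edge by that pair. The label $\{B,B^*\}$ determines the edge: from any other pair both endpoints choose a set meeting $B$ and $B^*$, and by nestedness there is at most one such choice. A closed path uses every label an even number of times, so this graph has no circuits.

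Orientations $\sigma\neq\tau$ with $\sigma\setminus\tau$ finite are joined by a path. Indeed, take $B$ minimal in $\sigma\setminus\tau$. Any other member of $\sigma$ disjoint from $B^*$ would be a proper subset of $B$ and hence lie in $\tau$, although $B^*\in\tau$. So replacing $B$ by $B^*$ turns $\sigma$ into an orientation closer to $\tau$, and induction applies.

Let $\pi(x)$ be the orientation $\{B\in\caE\mid x\in B\}$. The sets $\partial B$ have bounded diameter, so an edge of $\Gamma$ lies in $\partial B$ for only finitely many $B\in\caE$. Hence all sets $\pi(x)\setminus\pi(y)$ are finite, and $\pi(V)$ lies in one component $\caT$, which is a $G$-tree. Each $B\in\caE$ separates two vertices of $\Gamma$, so $\{B,B^*\}$ labels a geometric edge of $\caT$. The vertices on one side of this edge contain $B$, and those on the other contain $B^*$. This gives the bijection.

Finally, the stabilizer of $B$ permutes the finite non-empty set of endpoints of $\partial B$, and it contains the pointwise stabilizer of that set. It is therefore compact and open.
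\end{proof}

\section{First degree cohomology}

\subsection{The standard bimodule}
Let $G$ act on functions $f\colon G\to\Q$ by $(gf)(x)=f(g^{-1}x)$. Let $F$ be the discrete module of functions with open stabilizer, and $C\subseteq F$ the submodule of those with compact support. Thus $C$ is spanned by the characteristic functions $\chi_{gU}$ of the cosets of compact open subgroups.

Let $\mu$ be the left Haar measure with $\mu(K)=1$. It is rational on compact open subgroups, since they are commensurable with $K$. The injective $G$-maps $\Q[G/U]\to C$, $gU\mapsto\chi_{gU}/\mu(U)$, are compatible with the transition maps in \eqref{eq:bi}, and their images span $C$. Hence $\biB(G)\cong C$ as left modules (cf.~\cite[\S4]{cw}).

\subsection{The almost invariant functions}
Put
\[
\AInv(G)=\{\,f\in F\mid gf-f\in C\text{ for all }g\in G\,\},
\]
and identify $\Q$ with the constant functions.

\begin{prop}\label{prop:h1}
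One has $\dH^1(G,\biB(G))\cong\AInv(G)/(\Q+C)$.
\end{prop}

\begin{proof}
For discrete $M$, evaluation at $1$ is a natural isomorphism $\Hom_G(M,F)\to\Hom_\Q(M,\Q)$; its inverse sends $\lambda$ to $m\mapsto(x\mapsto\lambda(x^{-1}m))$. So $F$ is injective, and the sequence
\[
F^G\longrightarrow(F/C)^G\longrightarrow\dH^1(G,C)\longrightarrow0
\]
is exact. Its first two terms are $\Q$ and $\AInv(G)/C$.
\end{proof}

\section{The decomposition theorem}

We now prove Theorem~A*. The usual normal form argument shows that compact generation of the factors is automatic.

\begin{prop}\label{prop:cg}
Let the compactly generated group $G$ be $H\ast_UJ$ or $H\ast_U^t$, with $U$ compact and open. Then $H$ is open and compactly generated, and by symmetry so is $J$.
\end{prop}

\begin{proof}
The group $G$ is generated by $U$ and finitely many elements. Write these as words in $H\cup J$, respectively $H\cup\{t^{\pm1}\}$. Let $H_0\leq H$ be generated by the letters from $H$ which occur, by $U$ and, in the second case, by $tUt^{-1}$. It is open and compactly generated. Every $h\in H$ is a word in $H_0\cup J$, respectively $H_0\cup\{t^{\pm1}\}$. A shortest such word admits no reduction, so $h\in H_0$ by Fact~\ref{fact:bs}(3).
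\end{proof}

\begin{proof}[Proof of $(a)\Rightarrow(b)$]
Call $X\subseteq V$ a \emph{cut} if $\en X<\infty$ and both $X$ and $X^*$ are infinite. By (a) and \eqref{eq:bounds} cuts exist, and by Lemma~\ref{lem:wo} there is a cut $A$ of least energy.

For $g\in G$, some two opposite corners of $A$ and $gA$ are infinite, since otherwise one of $A,A^*,gA,gA^*$ would be a union of two finite corners. If $A$ and $gA$ were not nested, one of these two corners would be a cut of energy less than $\en A$, by Lemma~\ref{lem:corner}. So Lemma~\ref{lem:tree} applies to $\caE=\{gA,gA^*\mid g\in G\}$. It gives a tree $\caT$ with one orbit of geometric edges and compact open edge stabilizers.

Suppose that $G$ fixes a vertex $\sigma$, and let $\eue$ be the edge corresponding to $A$. Exchanging $A$ and $A^*$ if necessary, assume $\sigma\in\caT_\eue$. Whenever $g^{-1}o\in A^*$, the edge $g\eue$ lies on the geodesic from $\pi(o)$ to $\sigma$. These $g$ therefore lie in finitely many cosets of the compact group $G_\eue$, so $A^*$ is finite, a contradiction. Nor does $G$ fix the midpoint of an edge, because it is not compact.

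Subdivide the edges if $G$ acts with inversions. By Fact~\ref{fact:bs}(1), $G$ is $H\ast_UJ$ or $H\ast_U^t$ with $U$ compact and open. In the first case $H\neq U\neq J$, as no vertex is fixed. Proposition~\ref{prop:cg} completes the proof.
\end{proof}

\begin{rem}\label{rem:compare}
Kr\"on \cite{kron} minimizes twice: first $|\partial X|$, and then the number of minimal cuts not nested with $X$. This requires the Thomassen--Woess finiteness lemma, the minimality of corners, and a case analysis of how a third cut meets the corners of two others. All of these are replaced here by Lemmas~\ref{lem:wo} and~\ref{lem:corner}.

The plan of combining a well-ordering with a strict corner inequality is Bergman's (cf.~\cite{berg} and \cite[\S5]{dicks}). His measure is an infinite sequence of integers, ordered lexicographically. Our change is to use a convergent sum instead, so that the well-ordering follows from \eqref{eq:subtract} and the Archimedean property. Subtracting a pointwise limit in this way is a familiar device in analysis \cite{bl}. A real energy, that of harmonic functions, is also minimized in Gromov's proof of Stallings' theorem; there the compactness theorem needed takes up most of \cite{kap}.
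\end{rem}

The next argument uses the standard cocycle of an action on a tree, which for free groups appears in \cite{haag}.

\begin{proof}[Proof of $(b)\Rightarrow(c)$]
Let $\caT$ be the tree of the splitting, $\eue$ an edge with stabilizer $U$, and $v$ its origin. For $x\in G$ put $f(x)=1$ if $v\in\caT_{x\eue}$, and $f(x)=0$ otherwise. Then $(gf)(x)=1$ exactly when $gv\in\caT_{x\eue}$. So the open subgroup $G_v$ fixes $f$, and the support of $gf-f$ consists of those $x$ for which $x\eue$ separates $v$ from $gv$. This is a union of exactly $d_\caT(v,gv)$ left cosets of $U$. Hence $f\in\AInv(G)$ and
\[
\mu(\operatorname{supp}(gf-f))=d_\caT(v,gv)\,\mu(U),
\]
which is unbounded by Fact~\ref{fact:bs}(2). If $f$ differed from some $f_0\in C$ by a constant, the left side would be at most $2\mu(\operatorname{supp}f_0)$. Thus $f\notin\Q+C$, and Proposition~\ref{prop:h1} gives (c).
\end{proof}

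\begin{proof}[Proof of $(c)\Rightarrow(a)$]
By Proposition~\ref{prop:h1} there is $f\in\AInv(G)$ outside $\Q+C$. Its $K$-orbit is finite and lies in $f+C$; replacing $f$ by the mean of this orbit, we may assume that $K$ fixes $f$. Then $\varphi(xK)=f(x^{-1})$ defines a function on $V$, and
\[
\varphi(xsK)-\varphi(xK)=(sf-f)(x^{-1})\qquad(x\in G,\ s\in S).
\]
The right side vanishes for $x$ outside a compact set, so $\varphi$ changes along only finitely many edges. Let $Y$ be the set of their endpoints. The graph $\Gamma-Y$ has finitely many components, and $\varphi$ is constant on each. If at most one of them were infinite, $\varphi$ would be constant outside a finite set, giving $f\in\Q+C$. Hence $e(G)>1$.
\end{proof}

\section{Compactly generated t.d.l.c.\ groups of rational discrete cohomological dimension one}

Keep the notation of Section~2. Call a set of finite energy \emph{thin} if it is not in the Boolean algebra of subsets of $V$ generated by the sets of smaller energy. Thin sets have non-zero energy, and their translates and complements are thin. The following argument is that of Bowditch and Dunwoody (cf.~\cite{bow} and \cite[\S5]{dicks}), applied to our energy.

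\begin{lem}\label{lem:thin}
Every set of finite energy is a Boolean combination of thin sets, and any two thin sets are nested.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:wo} by induction on the energy. Suppose that $X,Y$ are thin and not nested, with $\en X\leq\en Y$. Each of $Y$ and $Y^*$ is a union of two corners, one of which must have energy at least $\en Y$. By Lemma~\ref{lem:corner} the two corners so found are not opposite, so both lie in $X$, say. But $X^*$ contains a corner of energy at least $\en X$, and it is opposite to one of them. This contradicts Lemma~\ref{lem:corner}.
\end{proof}

We also use that a permutation module with compact open stabilizers is projective among discrete modules \cite[Prop.~3.2]{cw}; this follows by averaging over the stabilizers. As in \cite{cas}, the edge groups of a graph of profinite groups are open in the vertex groups, and these are open in the fundamental group.

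\begin{proof}[Proof of Theorem~B]
A group as in (ii) is compactly presented, and the chain complex of its tree is a projective resolution of $\Q$ of length at most $1$. So (ii) implies (i), which clearly implies (iii).

Assume (iii). As $\Q[V]$ is projective and $\ccd_\Q(G)\leq1$, the kernel $N$ of the augmentation $\Q[V]\to\Q$ is projective. The boundary map from the rational $1$-chains of $\Gamma$ onto $N$ therefore has a $\QG$-linear section $\rho$. The support of a chain with boundary $y-x$ contains a path from $x$ to $y$, so
\begin{equation}\label{eq:long}
\text{at least $d(x,y)$ geometric edges occur in $\rho(y-x)$.}
\end{equation}

Let $a_1,\dots,a_k$ represent the orbits of oriented edges of $\Gamma$, and let $\varphi_i(x)$ be the coefficient of $a_i$ in $\rho(x-o)$. Then $\varphi_i(y)-\varphi_i(x)$ is its coefficient in $\rho(y-x)$. For adjacent $x,y$ this chain is supported within a uniformly bounded distance of $x$, by equivariance. Hence $\varphi_i$ changes along only finitely many edges, and so it has finitely many level sets, each of finite energy. By Lemma~\ref{lem:thin}, all these level sets are Boolean combinations of a finite family $\caF$ of thin sets, which we take closed under complements. By equivariance again,
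\begin{equation}\label{eq:sep}
\text{if $ga_i$ occurs in $\rho(y-x)$, then a member of $g\caF$ contains $y$ but not $x$.}
\end{equation}
Choose $R$ such that every $a_i$ lies within distance $R$ of $\partial B$ for every $B\in\caF$.

Let $\caT$ be the tree given by Lemma~\ref{lem:tree} for $\caE=G\caF$. Fix a vertex $\sigma$ of $\caT$ and let $h\in G_\sigma$. The number of $B\in\caE$ containing $ho$ but not $o$ is
\[
d_\caT(\pi(o),h\pi(o))\leq2d_\caT(\pi(o),\sigma).
\]
By \eqref{eq:sep}, every edge occurring in $\rho(ho-o)$ lies within distance $R$ of $\partial B$ for one of these $B$. The sets $\partial B$ have bounded size, so the number of such edges is bounded independently of $h$. By \eqref{eq:long} the orbit $G_\sigma o$ is finite. The group $G_\sigma$ is open, since it contains an edge stabilizer or equals $G$. Being closed and contained in finitely many cosets of $K$, it is compact.

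Thus $G$ acts on the barycentric subdivision of $\caT$ without inversions, with finite quotient and with compact open stabilizers. Fact~\ref{fact:bs}(1) gives (ii). The isomorphism is topological because it is the identity on an open vertex group.
\end{proof}

\begin{rem}
The idea that projectivity of $N$ makes finitely many orbits of cuts sufficient comes from Dunwoody's treatment of discrete groups \cite{dun}. A related characterization of quasi-trees by their coarse cohomological dimension is due to Margolis \cite{marg}.
\end{rem}

\end{document}
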